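\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title{Strong approximation of parabolic Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(N\) be a compact connected manifold, let \(s>0\) and \(1<p<\infty\), and assume that \(sp\in(2,m+2)\) is not an integer. We prove that smooth maps are strongly dense in the parabolic Sobolev space \(W^{s,s/2}_p((0,1)\times Q^m;N)\) if and only if \(\pi_{\floor{sp}-1}(N)\) is trivial and, when \(sp<m\), so is \(\pi_{\floor{sp}}(N)\). A similar criterion holds for any other ratio \(\alpha>1\) between the orders in space and in time. Nothing is assumed about the remaining homotopy groups. Homogeneous extension, on which the isotropic theory rests, does not preserve these spaces. Our proof relies instead on a deformation of anisotropic Sobolev maps into Lipschitz maps, with a linear estimate that does not depend on the target.
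\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the approximation by smooth maps of time dependent Sobolev maps into a compact connected manifold \(N\subset\R^\nu\) without boundary. We write \(Q^m=(0,1)^m\), and \(z=(t,x)\) for a point of \(Q^{1+m}\). Given \(s>0\), \(1<p<\infty\) and \(\alpha>1\), let
\[
W^{s,s/\alpha}_p(Q^{1+m})=L^p\bigl(0,1;W^{s,p}(Q^m)\bigr)\cap W^{s/\alpha,p}\bigl(0,1;L^p(Q^m)\bigr).
\]
We use the equivalent norm \cite{BIN}
\[
\norm{u}^p=\sum_{i=0}^m\int\norm{u|_L}_{W^{s_i,p}(L)}^p\dif L,\qquad s_0=s/\alpha,\quad s_1=\dots=s_m=s,
\]
where the \(i\)th integral runs over the segments \(L\) parallel to the \(i\)th axis, time being the axis \(0\). The class \(W^{s,s/\alpha}_p(Q^{1+m};N)\) consists of the maps of finite norm whose values belong to \(N\) almost everywhere. For \(\alpha=2\) these are the parabolic Sobolev spaces, such as \(W^{2,1}_p\), in which one studies the heat flow of harmonic maps. We want to know when \(C^\infty(\overline Q{}^{1+m};N)\) is dense in this class.

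For the isotropic spaces \(W^{s,p}(Q^m;N)\) with \(sp<m\), density holds if and only if \(\pi_{\floor{sp}}(N)\simeq\{0\}\). This was proved by Bethuel \cite{Bethuel} for \(s=1\) (see also \cite{HangLin}), by Brezis and Mironescu \cite{BM15} for \(s<1\), by Bousquet, Ponce and Van Schaftingen \cite{BPVS15} for integer \(s\), and by Detaille \cite{Detaille} for every \(s\). When all the groups \(\pi_j(N)\) with \(j\le\floor{sp}\) are trivial, there are shorter proofs based on a singular projection onto \(N\) \cite{Hajlasz,BPVS14}. Energies with nonstandard growth are considered in \cite{ADP}.

If \(sp>m+\alpha\), the maps in \(W_p^{s,s/\alpha}\) are continuous, and density follows by convolution and projection. Below this threshold, the answer involves two homotopy groups.

\begin{theorem}\label{thmParabolic}
Assume that \(2<sp<m+2\) and that \(sp\) is not an integer. Then \(C^\infty(\overline Q{}^{1+m};N)\) is strongly dense in \(W^{s,s/2}_p(Q^{1+m};N)\) if and only if
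\[
\pi_{\floor{sp}-1}(N)\simeq\{0\}\qquad\text{and, when \(sp<m\),}\qquad\pi_{\floor{sp}}(N)\simeq\{0\}.
\]
\end{theorem}

Neither of the isotropic and parabolic density properties implies the other. Take \(m=3\) and \(3/2<p<2\). Smooth maps into \(\mathbb{CP}^2\) are dense in \(W^{2,p}(Q^4)\) but not in \(W^{2,1}_p(Q^{1+3})\). For maps into \(SO(3)\) it is the other way round.

Theorem~\ref{thmParabolic} is the case \(\alpha=2\) of our main result.

\begin{theorem}\label{thmMain}
Assume that \(1<\alpha<sp<m+\alpha\) and that neither \(sp\) nor \(sp-\alpha\) is an integer. Then \(C^\infty(\overline Q{}^{1+m};N)\) is strongly dense in \(W^{s,s/\alpha}_p(Q^{1+m};N)\) if and only if
\[
\pi_{\floor{sp-\alpha}+1}(N)\simeq\{0\}\qquad\text{and, when \(sp<m\),}\qquad\pi_{\floor{sp}}(N)\simeq\{0\}.
\]
\end{theorem}

The first group accounts for singularities that exist at a single instant, and the second one for singularities that persist in time. Our method does not cover the integer cases. In particular, we leave open the case of \(W^{2,1}_2\) with \(m\ge3\).

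The necessity of the conditions, proved in Section~\ref{secNec}, follows the classical pattern of \cite{SU83}. The difficulty lies in their sufficiency. For a general target, the isotropic proofs replace \(u\) on the bad cubes of a grid by a homogeneous extension of its values on a skeleton. Such an extension converts dependence on \(t\) into dependence on \(x\). As \(u\) is less regular in \(t\), the new map has infinite energy in general.

We proceed differently in Section~\ref{secSuff}. The time step is fixed, and the size of the cells in space grows with the local energy of \(u\), in such a way that the normalized derivatives in time and in space obey the same bound. On the cells where \(u\) is continuous, we replace it by a homotopic \emph{Lipschitz} map obeying this bound. The directions can then be mixed.

The replacement is given by Proposition~\ref{propLip}, which is proved in Section~\ref{secLip}. It builds on an idea used by Lytchak, Wenger and Young \cite{LWY} to construct H\"older fillings: the cells of top dimension are laid out on disjoint balls, and the rest of the domain is sent to a lower skeleton. A recursion of this kind loses a constant at each generation, which we cannot afford. We avoid the loss by a stopping time argument, and we make room for the balls by means of an optimal transport map. A related problem of stretching small sets has been solved in the plane by Fischer and Kneuss \cite{FK}. We also use the opening of Brezis and Li \cite{BL}, the adaptive smoothing of Schoen and Uhlenbeck \cite{SU82}, and the averaging argument of Federer and Fleming \cite{FF} and of Hardt and Lin \cite{HardtLin}.

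\section{Basic estimates and topological obstructions}\label{secNec}

In this section and in the next one, the exponents are as in Theorem~\ref{thmMain}, and
\[
q=sp,\qquad k=\floor{q},\qquad\ell=\floor{q-\alpha}.
\]
Thus \(0\le\ell<k\), \(k<q<k+1\) and \(\alpha+\ell<q<\alpha+\ell+1\). We denote by \(P_r(z)\) the box centered at \(z\) with half-sides \(r^\alpha\) in time and \(r\) in space, and by \(\avg_E\) the average on \(E\). We write \(a\approx b\) when \(C^{-1}b\le a\le Cb\). The nearest point projection \(\Pi\) onto \(N\) is extended from a neighborhood of \(N\) to a smooth map on \(\R^\nu\) with compact support.

A \emph{scale function} is a continuous function \(\rho\) on \(\overline Q{}^{1+m}\) such that
\[
0\le\rho\le C,\qquad\abs{D_x\rho}\le C,\qquad\abs{\partial_t(\rho^\alpha)}\le C.
\]
Its oscillation on \(P_r(z)\) is at most \(Cr\).

\begin{lemma}\label{lemNorm}
Let \(\rho\) be a scale function which has no zero on almost every segment parallel to an axis. Let \(f\) be smooth on \(\{\rho>0\}\) and vanish outside a measurable set \(E\). If \(\abs{\partial_{x_i}^jf}\le C\rho^{-j}\) and \(\abs{\partial_t^jf}\le C\rho^{-\alpha j}\) for \(0\le j\le s+1\), then
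\[
\norm{f}^p\le C'\int_E\rho^{-q}.
\]
\end{lemma}

\begin{proof}
On a segment parallel to the \(i\)th axis, set \(r=\rho^{s/s_i}\), so that \(r^{-s_ip}=\rho^{-q}\). The derivatives of order at most \(j=\floor{s_i}\) are bounded almost everywhere by \(Cr^{-s_i}\mathbf 1_E\). If \(s_i\) is not an integer, it remains to estimate the Gagliardo seminorm of \(f^{(j)}\). By symmetry we may integrate over the pairs \((y,y')\) with \(\abs{f^{(j)}(y')}\le\abs{f^{(j)}(y)}\). Since \(r(y')\approx r(y)\) for \(\abs{y'-y}\le cr(y)\), almost every such pair satisfies
\[
\abs{f^{(j)}(y)-f^{(j)}(y')}\le C\,\mathbf 1_E(y)\,r(y)^{-j}\min\{1,\abs{y-y'}/r(y)\}.
\]
Integration with respect to \(y'\) gives \(C\mathbf 1_E(y)r(y)^{-s_ip}\).
\end{proof}

By higher order reflections and a cutoff, functions in \(W_p^{s,s/\alpha}\) extend from a cube to \(\R^{1+m}\), with control of the norm and of the supremum. We set
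\[
\osc(z,r)=\frac1{\abs{P_r}^2}\int_{P_r(z)}\int_{P_r(z)}\abs{u(z')-u(z'')}\dif z'\dif z''.
\]

\begin{lemma}\label{lemOsc}
Let \(u\in W_p^{s,s/\alpha}(\R^{1+m})\) be bounded. For every \(\theta>0\), there is a Borel function \(h\colon\R^{1+m}\to[0,\infty]\) in \(L^q\) such that \(\osc(z,r)\le\theta\) whenever \(\theta r\,h(z)\le1\).
\end{lemma}

\begin{proof}
If \(s_i<1\), let \(G_i(z)^p=\int_\R\abs{u(z+ye_i)-u(z)}^p\abs{y}^{-1-s_ip}\dif y\). If \(s_i\ge1\), let \(G_i=\abs{\partial_iu}\), which is in \(L^{s_ip}\) by the Gagliardo--Nirenberg inequality on lines \cite{BM01}. With \(\beta_i=s\min\{1,1/s_i\}\), we have in both cases \(G_i\in L^{q/\beta_i}\) and \(q/\beta_i>1\). Changing one coordinate at a time, we get
\[
\osc(z,r)\le C\sum_ir^{\beta_i}\mathcal MG_i(z),
\]
where \(\mathcal M\) is the maximal operator of the boxes \(P_r\). We take for \(h\) a large multiple of \(\sum_i(\mathcal MG_i)^{1/\beta_i}\).
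\end{proof}

\begin{proof}[Proof of the direct implication in Theorem~\ref{thmMain}]
We move the origin to the center of the cube. Let \(f\colon\mathbb S^{\ell+1}\to N\) be smooth. As \(\ell+1\le m\), we may set \(x'=(x_1,\dots,x_{\ell+1})\). Define \(\rho\) by \(t^2\rho^{-2\alpha}+\abs{x'}^2\rho^{-2}=1\), and let
\[
u(t,x)=f(t/\rho^\alpha,x'/\rho).
\]
Since \(q<\alpha+\ell+1\), we have \(\rho^{-q}\in L^1\), and \(\norm u<\infty\) by Lemma~\ref{lemNorm}.

Suppose that smooth maps \(u_j\colon\overline Q{}^{1+m}\to N\) converge to \(u\). Let \(\Sigma\) be the boundary of a small cube centered at \(0\) in the \((t,x')\) plane. The directions of each facet of \(\Sigma\) satisfy \(\sum1/(s_ip)\le(\alpha+\ell)/q<1\). By Fubini's theorem and the anisotropic Sobolev imbedding \cite{BIN}, a subsequence of \((u_j)\) converges to \(u\) uniformly on almost every small translate of \(\Sigma\). Hence \(f\) is homotopic to a constant.

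If \(q<m\), the same argument applies to \(f\colon\mathbb S^k\to N\) and \(u=f(x'/\abs{x'})\), where \(x'=(x_1,\dots,x_{k+1})\).
\end{proof}

\section{Strong density}\label{secSuff}

A \emph{cubical set} is a finite union \(V\) of closed faces of the unit grid of some space \(\R^J\). The faces contained in \(V\), of any dimension, are called its cubes. The main ingredient of the proof is the following.

\begin{proposition}\label{propLip}
Let \(V\subset\R^J\) be a cubical set and let \(p_1,\dots,p_J\in(1,\infty)\) be such that the directions of each cube of \(V\) satisfy \(\sum1/p_i<1\). Let \(g\colon V\to N\) be Lipschitz. Assume that
\[
\norm{\partial_ig}_{L^{p_i}(\sigma)}\le A_\sigma
\]
for every cube \(\sigma\) and every direction \(i\) of \(\sigma\), where \(A_\sigma>0\) is nondecreasing under inclusion. Then \(g\) is homotopic to a map \(F\colon V\to N\) which coincides with \(g\) at the vertices and is \(CA_\sigma\)-Lipschitz on each cube \(\sigma\). The constant \(C\) depends only on the set \(\{p_1,\dots,p_J\}\).
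\end{proposition}

We postpone its proof to Section~\ref{secLip}. Two other tools will be used in both sections.

The \emph{opening map} \(o\colon\R^J\to\R^J\) acts on each coordinate by the function which equals \(j\) on \([j-\frac13,j+\frac13]\) for \(j\in\Z\), and is affine in between. It maps each cube onto itself and does not mix the directions. For \(f\ge0\), the integral of \(f\circ o\) on a cube is at most the sum of the integrals of \(f\) on this cube and on its faces.

The \emph{local lemma} \cite{EL} concerns finitely many events determined by independent random variables. Suppose that each event involves at most \(D\) variables, that each variable is involved in at most \(D\) events, and that each event has probability at most \(1/(4D^2)\). Then, with positive probability, none of the events occurs.

\begin{proof}[Proof of the reverse implication in Theorem~\ref{thmMain}]
After a dilation and an extension, we may assume that \(u\in W_p^{s,s/\alpha}(\R^{1+m})\) is bounded and takes its values in \(N\) on a neighborhood of \(\overline Q{}^{1+m}\). Let \(u_r\) be the convolution of \(u\) with a mollifier rescaled to \(P_r(0)\). Near the cube and for small \(r\),
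\begin{equation}\label{eqMoll}
\dist(u_r,N)+r\abs{D_xu_r}+r^\alpha\abs{\partial_tu_r}+r\abs{\partial_ru_r}\le C\osc(\cdot,r).
\end{equation}
On a segment and for uniformly bounded maps, composition with \(\Pi\) is continuous in \(W^{s_i,p}\) and has linear growth; see \cite{BM01} and \cite[Lemma~2.5]{BPVS14}. By dominated convergence,
\begin{equation}\label{eqConv}
\lim_{\epsilon\to0}\norm{\Pi(u_\epsilon)-u}=0.
\end{equation}

Let \(h\) be given by Lemma~\ref{lemOsc}. The number \(\theta\) is small and independent of \(\epsilon\). Until the last estimate of the proof, the constants depend neither on \(\theta\) nor on \(\epsilon\). We set
\[
T=\epsilon^\alpha,\qquad\mu(R)=(R/T)^{1/(\alpha-1)}.
\]
For \(R\ge\epsilon\), we have \(\mu(R)\ge1/\epsilon\) and
\begin{equation}\label{eqBalance}
R\,\mu(R)=T\mu(R)^\alpha\ge1.
\end{equation}

\medskip\noindent\emph{Step 1. The size of the cells.}
For \(i\in\Z\), let \(t_i=t_0+iT\) and
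\[
e_i(x)=h(t_i,x)^q+\frac1T\int_{t_i}^{t_{i+1}}h(t,x)^q\dif t.
\]
By averaging and convexity, we can choose \(t_0\in(-T,0)\) so that every \(e_i\) is integrable and
\[
T\sum_i\int_{\R^m}\bigl(e_i-\tfrac12\epsilon^{-q}\bigr)_+\le4\int_{\R^{1+m}}\bigl(h^q-\tfrac14\epsilon^{-q}\bigr)_+=:\omega(\epsilon).
\]
Note that \(\omega(\epsilon)\to0\) as \(\epsilon\to0\). A ball \(B_r(y)\subset\R^m\) is called \(i\)-heavy if \(r\ge\epsilon\) and \(\avg_{B_r(y)}e_i\ge\mu(r)^q\). Let \(\widehat R_i(x)\) be the supremum of \((2r-\abs{x-y})_+\) over these balls, or \(0\) if there is none, and let
\[
R_i=\max\Bigl\{\epsilon,\sup_j2^{-\abs{i-j}}\widehat R_j\Bigr\}.
\]
The function \(R_i\) is \(1\)-Lipschitz, \(R_{i\pm1}\le2R_i\), and
\begin{equation}\label{eqLight}
\avg_{B_r(x)}e_i\le\mu(r)^q\qquad\text{for }r\ge R_i(x).
\end{equation}

By Vitali's lemma, there are disjoint \(i\)-heavy balls \(B_{r'}(y')\) such that \(\widehat R_i\le\sup4r'\mathbf 1_{B_{7r'}(y')}\). Each of them satisfies \(\abs{B_{r'}}\mu(r')^q\le2\int_{B_{r'}(y')}(e_i-\frac12\epsilon^{-q})_+\). Summing over these balls and over the indices, we obtain
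\begin{equation}\label{eqBad}
T\sum_i\int_{\{R_i>\epsilon\}}\mu(R_i)^q\le C\omega(\epsilon).
\end{equation}
Since \(q>\alpha-1\), this also shows that \(\sup_{i,x}R_i(x)\to0\) as \(\epsilon\to0\). For small \(\epsilon\), the construction below thus takes place where \(u\) has values in \(N\).

\medskip\noindent\emph{Step 2. The complex.}
Let \(\cA_i\subset\overline Q{}^m\) be a maximal set of points \(a\) such that the balls \(B_{R_i(a)/100}(a)\) are disjoint. We regard the sets \(\cA_i\) as pairwise disjoint, and put \(B_a=B_{R_i(a)/10}(a)\). The halved balls \(\frac12B_a\), \(a\in\cA_i\), cover \(\overline Q{}^m\). Let \(L_i\) and \(X_i\) be the nerves of the families \((B_a\cap\overline Q{}^m)\) indexed by \(\cA_i\) and by \(\cA_{i-1}\cup\cA_i\) respectively. They have bounded degree, and they are contractible \cite[Corollary~4G.3]{Hatcher}.

We realize a complex as the set of vectors \(y=(y_a)\) with \(y_a\ge0\) and \(\max y_a=1\) whose support is a simplex. This is a cubical set of the same dimension. Let \(I\) be the first index with \(t_I\ge1\), and let
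\[
V=\bigcup_{i=0}^I\{i\}\times X_i^{(k)}\ \cup\ \bigcup_{i=0}^{I-1}[i,i+1]\times L_i^{(\ell)},
\]
where the superscripts denote skeletons. The points of \(V\) are written \(w=(\tau,y)\). For each cube \(\sigma\) of \(V\), choose \(i\) and \(a\in\cA_i\) such that \(y_a=1\) on \(\sigma\), and set \(R_\sigma=R_i(a)\) and \(\mu_\sigma=\mu(R_\sigma)\). These numbers are comparable for cubes that meet.

Pick \(\xi_a\in B_a\) uniformly and independently, and let
\[
S_0(\tau,y)=\Bigl(t_0+T\tau,\ \sum y_a\xi_a\Big/\sum y_a\Bigr).
\]
At a given point of \(\sigma\), the second component has a density bounded by \(CR_\sigma^{-m}\), supported in a ball of radius \(CR_\sigma\) that depends only on \(\sigma\). By \eqref{eqLight}, the expectation of \(\int_\sigma(h\circ S_0)^q\) is at most \(C\mu_\sigma^q\). Markov's inequality and the local lemma provide points \(\xi_a\) for which this integral is at most \(C\mu_\sigma^q\) for all \(\sigma\) at once. The map \(S=S_0\circ o\) then satisfies
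\begin{equation}\label{eqGeneric}
\int_\sigma(h\circ S)^q\le C\mu_\sigma^q\qquad\text{for every cube \(\sigma\), vertices included.}
\end{equation}

\medskip\noindent\emph{Step 3. A Lipschitz map on the complex.}
Fix \(q'\) with \(\max\{k,\alpha+\ell\}<q'<q\). For \(w\in\sigma\) and \(0<r\le1/\mu_\sigma\), let \(D_r(w)\) be the box of the plane of \(\sigma\) centered at \(w\), with half-sides \(r/R_\sigma\) in the directions \(y_a\) and \(r^\alpha/T\) in the direction \(\tau\). By \eqref{eqBalance} these are at most \(1\), so that \(\abs{D_r(w)\cap\sigma}\approx\abs{D_r}\). The measure \(\abs{D_r}\) is proportional to a power of \(r\) with exponent less than \(q\). Therefore
\[
r\longmapsto\frac{r^q}{\abs{D_r}}\int_{D_r(w)\cap\sigma}(h\circ S)^q
\]
is nondecreasing and tends to \(0\) with \(r\), uniformly in \(w\). Let \(\eta_\sigma(w)\) be the largest \(r\le1/\mu_\sigma\) for which it is at most \(1\). The inclusions between the boxes, and the weak maximal inequality combined with \eqref{eqGeneric}, give
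\begin{equation}\label{eqEta}
\abs{\partial_{y_a}\eta_\sigma}\le R_\sigma,\qquad\abs{\partial_\tau(\eta_\sigma^\alpha)}\le T,\qquad\norm{1/\eta_\sigma}_{L^{q'}(\sigma)}\le C\mu_\sigma.
\end{equation}
If \(r\le\eta_\sigma(w)\), some \(w'\in D_r(w)\cap\sigma\) satisfies \(r\,h(S(w'))\le C\), and \(P_r(S(w))\subset P_{Cr}(S(w'))\). As \(\theta\) is small, it follows that
\begin{equation}\label{eqSmallOsc}
\osc(S(w),r)\le C\theta.
\end{equation}

We now glue the functions \(\eta_\sigma\le\epsilon\). Let \(\chi_\sigma=(1-3\dist_\infty(\cdot,o^{-1}(\Int\sigma)))_+\). If \(\chi_\sigma(w)>0\), then \(\sigma\) is a face of every cube containing \(w\); we denote by \(w_\sigma\) the orthogonal projection of \(w\) on \(\sigma\). Define a Lipschitz function \(\eta\) on \(V\) by
\[
\log\frac\epsilon{\eta(w)}=\max_\sigma\,\chi_\sigma(w)\log\frac\epsilon{\eta_\sigma(w_\sigma)}.
\]
When \(o(w)\in\Int\sigma\), we have \(\chi_\sigma(w)=1\) and \(S(w)=S(w_\sigma)\). Hence \eqref{eqSmallOsc} holds for \(r\le\eta(w)\), and by \eqref{eqMoll} the formula
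\[
g(w)=\Pi\bigl(u_{\eta(w)}(S(w))\bigr)
\]
defines a Lipschitz map from \(V\) to \(N\).

On a cube \(\sigma\), let \(\underline\eta(w)\le\eta(w)\) be the minimum of \(\eta_{\sigma'}(w_{\sigma'})\) over the cubes \(\sigma'\subset\sigma\). From \eqref{eqEta} and the bound \(\log(\epsilon/\underline\eta)\le\min\{R_\sigma/\underline\eta,T/\underline\eta^\alpha\}\), we get \(\abs{\partial_{y_a}\log\eta}\le CR_\sigma/\underline\eta\) and \(\abs{\partial_\tau\log\eta}\le CT/\underline\eta^\alpha\). Then \eqref{eqMoll} yields \(\abs{\partial_{y_a}g}\le C\theta R_\sigma/\underline\eta\) and \(\abs{\partial_\tau g}\le C\theta T/\underline\eta^\alpha\). By \eqref{eqEta} and \eqref{eqBalance},
\[
\norm{\partial_{y_a}g}_{L^{q'}(\sigma)}+\norm{\partial_\tau g}_{L^{q'/\alpha}(\sigma)}\le C\theta\,(R_\sigma\mu_\sigma+T\mu_\sigma^\alpha)\le C\theta R_\sigma\mu_\sigma.
\]
Our choice of \(q'\) allows us to apply Proposition~\ref{propLip}. We obtain a map \(F\) homotopic to \(g\), equal to \(g\) at the vertices, and such that
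\begin{equation}\label{eqF}
\abs{DF}\le C\theta R_\sigma\mu_\sigma\qquad\text{on each cube }\sigma.
\end{equation}

\begin{Claim}
The map \(F\) is homotopic to a constant.
\end{Claim}

\begin{proof}[Proof of the claim]
We first check that \(g\) is homotopic to a constant on each slice \(\{i\}\times X_i^{(k)}\). This slice has the homotopy type of a wedge of \(k\)-spheres, which settles the case \(q<m\). If \(q>m\), then \(h(t_i,\cdot)\in L^q(\R^m)\) implies that, for small \(r\), every ball of radius \(r\) in \(\R^m\) contains a point \(x\) with \(r\,h(t_i,x)\le1\). Hence \(\Pi(u_r(t_i,\cdot))\) maps into \(N\) a convex set containing all the balls \(B_a\). Decreasing \(\eta\) to such a constant \(r\) deforms \(g\) on the slice into a map that factors through this convex set.

By the homotopy extension property, \(g\) is homotopic to a map which is constant on each slice. This map factors through a chain of suspensions of the complexes \(L_i^{(\ell)}\), which has the homotopy type of a wedge of \((\ell+1)\)-spheres. It remains to use that \(\pi_{\ell+1}(N)\simeq\{0\}\).
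\end{proof}

\noindent\emph{Step 4. A singular map into the complex.}
Take independent weights \(\omega_a\), uniformly distributed in \([1,2]\). Consider a vector \(y\) with entries in \([0,1]\), supported on a simplex, with \(\max y_a\ge\frac12\). Let \(y^{(1)}\ge y^{(2)}\ge\dots\) be the numbers \(\omega_ay_a\) in decreasing order, completed by zeros. Set
\[
G_j(y)=y^{(1)}-y^{(j+2)}\in[0,2],\qquad\Theta_j(y)_a=\frac{(\omega_ay_a-y^{(j+2)})_+}{G_j(y)}.
\]
Where \(G_j>0\), the point \(\Theta_j(y)\) belongs to the \(j\)-skeleton of the same simplex, and \(\abs{D\Theta_j}\le C/G_j\). For small \(r\), the inequality \(G_j(y)<r\) forces \(j+2\) of the numbers \(\omega_ay_a\) to exceed \(\frac14\) and to lie within \(r\) of each other. This has probability at most \(Cr^{j+1}\), whence
\begin{equation}\label{eqGap}
\mathbb E\bigl[G_j(y)^{-\beta}\bigr]\le C_\beta\qquad\text{for }0<\beta<j+1.
\end{equation}
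We use two independent families of weights, one for \(j=\ell\) and one for \(j=k\).

Let \(\psi_i\colon\overline Q{}^m\to L_i\) have components which equal \(1\) on \(\frac12B_a\), vanish outside \(B_a\), and are \(C/R_i(a)\)-Lipschitz. For \(t\in[t_i,t_{i+1}]\), put
\[
\bar t=\frac{t-t_i}T-\frac12,\qquad d=\frac18G_\ell(\psi_i(x)),\qquad\delta=\min\Bigl\{\frac14,\max\bigl\{d,\abs{\bar t}^{1/\alpha}\bigr\}\Bigr\}.
\]
Where \(\delta>0\), let \(\tau(t,x)\) be the point of \([i,i+1]\) nearest to \(i+\frac12+\bar t/d^\alpha\in[-\infty,\infty]\), and let
\[
y(t,x)=\begin{cases}
\Theta_\ell(\psi_i(x))&\text{if }\abs{\bar t}\le\frac12d^\alpha,\\
\psi_i(x)&\text{if }d^\alpha\le\abs{\bar t}\le\frac14,\\
\frac12(\psi_i(x)+\psi_{i\pm1}(x))&\text{if }\bar t=\pm\frac12,
\end{cases}
\]
with affine interpolation in \(t\) on the remaining intervals. Let \(R(t,x)\) be the piecewise affine function of \(t\) which equals \(R_i(x)\) at the middle of \([t_i,t_{i+1}]\). On \(\{\delta>0\}\), the map \((\tau,y)\) is locally Lipschitz and
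\[
\abs{D_x(\tau,y)}+\abs{D_x\log\delta}\le\frac C{R\delta},\qquad\abs{\partial_t(\tau,y)}+\abs{\partial_t\log\delta}\le\frac C{T\delta^\alpha}.
\]
The function \(\log\mu(R)\) satisfies the same bounds. Define
\[
\rho=\frac{\delta\,G_k(y)}{\mu(R)},\qquad\Phi=(\tau,\Theta_k(y)),\qquad U=F\circ\Phi,
\]
with \(\rho=0\) where \(\delta=0\). Then \(\Phi\) maps \(\{\rho>0\}\) into \(V\). By \eqref{eqBalance} and \eqref{eqF}, \(\rho\le\epsilon\) is a scale function, and
\begin{equation}\label{eqU}
\abs{D_x\Phi}+\abs{D_xU}\le C\rho^{-1},\qquad\abs{\partial_t\Phi}+\abs{\partial_tU}\le C\rho^{-\alpha}.
\end{equation}

Since \(q>\alpha\), we have \(\int_{t_i}^{t_{i+1}}\delta^{-q}\dif t\le CTd^{\alpha-q}\). We apply \eqref{eqGap} first with \((j,\beta)=(k,q)\), and then with \((j,\beta)=(\ell,q-\alpha)\). In view of \eqref{eqBad}, the weights can be chosen so that
\begin{equation}\label{eqRho}
\int_{Q^{1+m}}\rho^{-q}<\infty\qquad\text{and}\qquad\int_{\{R>\epsilon\}}\rho^{-q}\le C\omega(\epsilon).
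\end{equation}
Moreover,
\begin{equation}\label{eqClose}
\abs{U-u_\epsilon}\le C\theta\qquad\text{on }\{R\le3\epsilon\}\cap\{\rho>0\}.
\end{equation}
Indeed, let \(z\) be in this set and let \(w\) be a vertex of the smallest cube containing \(\Phi(z)\). By \eqref{eqF}, \(\abs{U(z)-g(w)}\le C\theta\). By \eqref{eqGeneric}, \(h(S(w))\le C/\epsilon\), so that \(\eta(w)\approx\epsilon\) and \(\osc(S(w),C\epsilon)\le\theta\). As \(P_\epsilon(z)\subset P_{C\epsilon}(S(w))\), we get \(\abs{g(w)-u_\epsilon(z)}\le C\theta\).

\medskip\noindent\emph{Step 5. Removal of the singularities.}
By the claim, there is a Lipschitz homotopy \(H\colon V\times[0,1]\to N\) from \(F\) to a constant. For \(0<\zeta<\epsilon\), let
\[
U_\zeta=H\bigl(\Phi,\min\{1,(2-\rho/\zeta)_+\}\bigr),
\]
extended by this constant where \(\rho=0\). Let \(\rho_\zeta\) be the continuous function of \(\rho\) which equals \(\zeta/M\) for \(\rho\le2\zeta\), equals \(\rho\) for \(\rho\ge3\zeta\), and is affine in between. It is a positive scale function, with constants independent of \(M\ge1\). For \(M\) large enough, depending on \(H\) but not on \(\zeta\), it follows from \eqref{eqU} that
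\[
\abs{D_xU_\zeta}\le C\rho_\zeta^{-1},\qquad\abs{\partial_tU_\zeta}\le C\rho_\zeta^{-\alpha}.
\]

Take a smooth Whitney partition of unity \((\phi_b)\) on \(\overline Q{}^{1+m}\), subordinate to boxes \(P_{\theta\rho_\zeta(z_b)}(z_b)\) with bounded overlap \cite[Section~1.4]{Hormander}. Let \(\mathcal B\) be the set of indices such that \(R(z_b)\ge2\epsilon\) or \(\rho(z_b)\le3\zeta\), and let
\[
v=\Pi\Bigl(\sum_{b\in\mathcal B}\phi_b\,U_\zeta(z_b)+\sum_{b\notin\mathcal B}\phi_b\,u_\epsilon\Bigr).
\]
On the support of \(\phi_b\) we have \(\abs{U_\zeta(z_b)-U_\zeta}\le C\theta\). If \(b\notin\mathcal B\), we also have there \(R\le3\epsilon\) and \(\rho\ge2\zeta\), so that \(\abs{u_\epsilon-U_\zeta}\le C\theta\) by \eqref{eqClose}. The argument of \(\Pi\) is thus everywhere within \(C\theta\) of \(N\). We now fix \(\theta\) small enough, and obtain \(v\in C^\infty(\overline Q{}^{1+m};N)\).

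The function \(v-\Pi(u_\epsilon)\) vanishes outside \(\{R>\epsilon\}\cup\{\rho<4\zeta\}\). As \(\rho_\zeta\le\epsilon\), it satisfies the assumptions of Lemma~\ref{lemNorm} with the scale function \(\rho_\zeta\). Hence
\[
\norm{v-\Pi(u_\epsilon)}^p\le C\int_{\{R>\epsilon\}}\rho^{-q}+CM^q\int_{\{\rho<4\zeta\}}\rho^{-q}.
\]
By \eqref{eqRho}, the first term is at most \(C\omega(\epsilon)\), and for fixed \(\epsilon\) the second one tends to \(0\) with \(\zeta\). Together with \eqref{eqConv}, this proves the theorem.
\end{proof}

\section{Deformation into Lipschitz maps}\label{secLip}

The notation of this section is independent of that of the previous proof. Proposition~\ref{propLip} follows from a statement on a single cube.

\begin{lemma}\label{lemCube}
Let \(p_1,\dots,p_d\in(1,\infty)\) satisfy \(\kappa:=\sum1/p_i<1\). Let \(g\colon[0,1]^d\to N\) be Lipschitz, with \(\norm{\partial_ig}_{L^{p_i}}\le A\) for every \(i\), and \(\abs{Dg}\le A\) outside \([\frac13,\frac23]^d\). There is a Lipschitz homotopy \((H_\tau)_{0\le\tau\le1}\) in \(N\), starting at \(g\) and stationary on the boundary, such that
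\[
\abs{DH_1}\le CA,\qquad\abs{\partial_\tau H_\tau}\le CA,\qquad\abs{\partial_iH_\tau}\le CAf^{1/p_i}.
\]
Here \(f\) does not depend on \(\tau\) and satisfies \(\abs{\{f>\lambda\}}\le1/\lambda\) for \(\lambda>0\), and \(C\) depends only on the exponents.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{propLip}]
We argue by induction on \(d\ge1\). Assume that \(g\) is \(CA_\sigma\)-Lipschitz on the cubes of dimension less than \(d\), and that \(\norm{\partial_ig}_{L^{p_i}(\sigma)}\le CA_\sigma\) on all cubes. The map \(g_1=g\circ o\) has the same properties. Lemma~\ref{lemCube} applies to it on each \(d\)-cube \(\sigma\), and gives a homotopy \(H^\sigma\).

If \(o(w)\) is interior to a \(d\)-cube \(\sigma\), set
\[
g_2(w)=H^\sigma_{\tau(w)}(o(w)),\qquad\tau(w)=1-3\dist_\infty(w,\sigma).
\]
Elsewhere, set \(g_2=g_1\circ o\). The map \(g_2\) is continuous, since \(H^\sigma_0=g_1\) and \(H^\sigma\) is stationary on \(\partial\sigma\). It is homotopic to \(g\), agrees with \(g\) at the vertices, and is \(CA_\sigma\)-Lipschitz on the cubes of dimension at most \(d\).

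On \(o^{-1}(\Int\sigma)\), the derivatives of \(g_2\) normal to \(\sigma\) are bounded by \(CA_\sigma\), and the tangential ones by \(CA_\sigma(f\circ o)^{1/p_i}\). The integral bounds thus persist on all cubes, once every \(p_i\) is multiplied by a factor less than \(1\). The number of steps is less than \(\max p_i\), so this factor can be taken close enough to \(1\) for the condition \(\sum1/p_i<1\) to hold throughout.
\end{proof}

We shall repeatedly use the \emph{collar construction}. Let \((h_\tau)\) be a homotopy on a cube. At time \(\tau\), shrink the cube by the factor \(1-\tau/2\), and fill the collar with the boundary values of \(h_{\tau'}\) for \(0\le\tau'\le\tau\). The new homotopy is stationary on the boundary. Conversely, a homotopy which is stationary on the boundary can be made to follow a prescribed homotopy there. In both cases the bounds on the derivatives are only multiplied by a dimensional constant. One may also leave the concentric half cube untouched, and compress only its complement.

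The next lemma is the geometric core of the argument. It says that a map of small weighted area can be made slow on the simplices of top dimension, at the price of a large but controlled speed elsewhere. All simplices are standard, and their points are written in barycentric coordinates.

\begin{lemma}\label{lemLayout}
Let \(W\) be a finite simplicial complex of dimension at most \(j\), in which each vertex belongs to at most \(L\) simplices. Mark some of its \(j\)-simplices, and let \(W'\) be the complement of their interiors. Let \(h\colon[0,1]^j\to W\) be Lipschitz and send the boundary into \(W^{(j-1)}\). Let \(r\colon[0,1]^j\to(0,1]\) be \(1\)-Lipschitz, and let \(\bar r\colon W\to(0,\infty)\) have comparable values on each simplex and satisfy \(\bar r\circ h\approx r\). Assume that
\begin{enumerate}[\((i)\)]
\item \(\abs{Dh}\le L/r\),
\item \(\abs{y-y'}\le Lr(y)\) whenever \(h(y)\) and \(h(y')\) lie in a common simplex,
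\item \(\int_{\{h\notin W'\}}r^j\abs{\det Dh}\le1\).
\end{enumerate}
Then there is a Lipschitz homotopy \((h_\tau)\), starting at \(h\) and stationary on the boundary, such that
\[
\bar r(h_\tau)\abs{D_{y,\tau}h_\tau}\le C_L\quad\text{a.e.},\qquad\bar r(h_1)\abs{Dh_1}\le C\quad\text{a.e.\ on }\{h_1\notin W'\}.
\]
The constant \(C\) depends on \(j\) and on the comparability constants, but not on \(L\).
\end{lemma}

\begin{proof}
Divide \([0,1]^j\) into dyadic cubes \(D\), of center \(x_D\) and side \(l_D\), such that \(r\approx l_D\) on \(D\). The smallest subcomplex \(W_D\) containing \(h(D)\) has at most \(C_L\) simplices, and \(\bar r\approx l_D\) on \(W_D\).

\medskip\noindent\emph{Step 1. Counting preimages.}
Let \(\sigma\) be a marked simplex. By \((ii)\), \(h^{-1}(\sigma)\) meets at most \(C_L\) cubes. By \((i)\), the \(\eta\)-neighborhood of \(\partial\sigma\cup\bigcup_Dh(\partial D)\) in \(\sigma\) then has measure at most \(C_L\eta\). Fix \(\eta\) small, depending on \(L\). By the area formula, we find \(w_\sigma\in\sigma\) outside this neighborhood with at most \(C\int_{h^{-1}(\Int\sigma)}\abs{\det Dh}\) preimages, at each of which \(h\) has an invertible differential. Let \(m_D\) be the number of preimages in \(D\) of all the points \(w_\sigma\). By \((i)\) and \((iii)\),
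\[
m_D\le C_L,\qquad\sum_Dm_Dl_D^j\le C.
\]
In each marked simplex, we push \(\sigma\setminus B_\eta(w_\sigma)\) radially into \(\partial\sigma\), keeping \(B_{\eta/2}(w_\sigma)\) and \(\partial\sigma\) fixed. After this \(C_L\)-Lipschitz deformation, \(h(\partial D)\subset W'\) for every \(D\).

\medskip\noindent\emph{Step 2. Making room.}
In this step we only consider the cubes with \(m_D\ge1\). If there is none, we take for \(\Psi\) below the identity. Let \(B\) be the closed ball centered at \(0\) of volume \(\sum m_Dl_D^j\). By \cite{AHA}, there are numbers \(b_D\) such that the convex set \(Z_D\subset B\) where \(y\cdot x_D-b_D\) is the largest of these affine functions has volume \(m_Dl_D^j\). Let \(\varphi\) be their maximum on \(B\), and \(+\infty\) outside \(B\). By \cite{Moreau}, every \(y\in\R^j\) decomposes uniquely as \(y'+\Psi_0(y)\), with \(y'\in B\) and \(\Psi_0(y)\in\partial\varphi(y')\), and
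\begin{equation}\label{eqMonotone}
(\Psi_0(y)-\Psi_0(\bar y))\cdot(y-\bar y)\ge\abs{\Psi_0(y)-\Psi_0(\bar y)}^2.
\end{equation}
Thus \(\Psi_0\) is \(1\)-Lipschitz, \(\abs{\Psi_0(y)-y}\le C\), and \(\Psi_0=x_D\) on \(x_D+Z_D\).

Take the John ellipsoid of \(x_D+Z_D\), with center \(c_D\). Replace each semi-axis \(a\) by \(\min\{\max\{a,l_D/4\},m_Dl_D\}\). The resulting ellipsoid \(E_D\) has volume at least \(cm_Dl_D^j\) and eccentricity at most \(C_L\). It lies within \(l_D/4\) of \(x_D+Z_D\), so that \(\abs{\Psi_0-x_D}\le l_D/4\) on \(E_D\). The concentric ellipsoid \(\frac12E_D\) contains \(m_D\) disjoint balls of radius \(2cl_D\), where \(c\) does not depend on \(L\). We denote by \(B_{D,i}\) the concentric balls of radius \(cl_D\).

We now modify \(\Psi_0\) so that it becomes affine and injective on \(\frac12E_D\). Let \(S\) be the positive symmetric matrix which maps \(E_D-c_D\) onto the unit ball. Let \(\vartheta\) be the piecewise affine function with \(\vartheta(0)=0\), \(\vartheta(\frac12)=\eta'\) and \(\vartheta=1\) on \([1,\infty)\). Set
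\[
v=\frac{l_D}4\vartheta(\abs{S(y-c_D)})\frac{S(y-c_D)}{\abs{S(y-c_D)}},\qquad w=\Psi_0(y)-x_D,
\]
and \(\chi=\min\{1,(2-4\abs w/l_D)_+\}\). Define \(\Psi=x_D+\chi v+(1-\chi)w\) where \(\abs w<l_D/2\). These regions are disjoint for distinct \(D\), and we set \(\Psi=\Psi_0\) elsewhere.

Where \(0<\chi<1\), we have \(y\notin E_D\), whence \(\abs v=l_D/4<\abs w\). In addition, \(w\cdot(y-c_D)\ge0\) by \eqref{eqMonotone}, and \(v\cdot(y-c_D)\ge c_Ll_D\abs{y-c_D}\). Hence
\[
\abs{\chi v+(1-\chi)w}\ge l_D\max\{c_L\chi,(1-2\chi)/4\}>\eta'l_D/4,
\]
if \(\eta'\) is small, depending on \(L\). It follows that the preimage under \(\Psi\) of the closed ball of center \(x_D\) and radius \(\eta'l_D/4\) is exactly \(\frac12E_D\), where \(\Psi\) is affine and injective. The map \(\Psi\) is \(C\)-Lipschitz, and \(\abs{\Psi(y)-y}\le C\). We put \(\Delta_{D,i}=\Psi(B_{D,i})\).

\medskip\noindent\emph{Step 3. A normal form on each cube.}
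We claim that \(h|_D\) can be deformed in \(W_D\), relative to \(\partial D\), into a map \(h'\) with two properties. First, \(h'\) takes its values in \(W'\) outside the ellipsoids \(\Delta_{D,i}\). Second, on each \(B_{D,i}\), rescaled to unit size, \(h'\circ\Psi\) is a fixed bi-Lipschitz homeomorphism from the ball onto a marked simplex, up to a reflection. We also claim that the homotopy is \(C_L\)-Lipschitz when \(D\) is rescaled to unit size.

Some Lipschitz homotopy of this kind exists. Near each of the \(m_D\) preimages, interpolate between \(h\) and its differential; this creates no new preimage. Then expand a small ball around each \(w_\sigma\) onto \(\sigma\). The map now leaves \(W'\) only on \(m_D\) disjoint ellipsoids. An isotopy of \(D\) which is the identity near \(\partial D\) carries them to the \(\Delta_{D,i}\), respecting the affine parametrizations up to a reflection. For \(j=1\), one matches the intervals in order.

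The uniform bound follows by compactness. After rescaling, there are finitely many possibilities for \(m_D\) and for the marked complex \(W_D\). The maps \(h|_D\) and the configurations of parametrized ellipsoids range over totally bounded sets that depend only on \(L\). Two nearby configurations are related by a \(C_L\)-bi-Lipschitz isotopy. Two nearby maps \(h\) and \(\tilde h\) are joined by the segments from each of them to the normalized coordinatewise minimum of \(h\) and \(\tilde h\). This homotopy is \(C_L\)-Lipschitz and keeps \(\partial D\) in \(W'\). Finitely many of the homotopies of the previous paragraph therefore suffice. The collar construction, performed outside the half cube, makes the result stationary on \(\partial D\).

\medskip\noindent\emph{Step 4. Conclusion.}
The maps \(h'\) fit together on \([0,1]^j\). Extend \(h'\) to \(\R^j\) using the nearest point projection onto the cube. Let \(\Theta\) be the dilation about the center of the cube by a factor \(C\), so large that the image of the boundary is at distance greater than \(\sup\abs{\Psi(y)-y}\) from the cube. We deform \(h'\) into \(h'\circ\Theta\) by dilations, and then into \(h'\circ\Psi\circ\Theta\) along segments. During this deformation the boundary is mapped into \(W^{(j-1)}\), and the collar construction makes it stationary.

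All the deformations satisfy the first estimate of the lemma. The final map leaves \(W'\) only on copies of the balls \(B_{D,i}\), shrunk by a factor independent of \(L\). On these it is \(C/l_D\)-Lipschitz with values in \(W_D\), which gives the second estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemCube}]
After rescaling \(N\), we may assume that \(A=1\). By reflection, we regard \(g\) as a map on the torus \(\R^d/2\Z^d\). We shall choose, in this order, large numbers \(M\) and \(K\) depending only on the exponents, and a small number \(\delta=4^{-k_*}\) with \(k_*\) an integer. In Steps~1 to~4, the constants without a subscript \(K\) are independent of \(M\), \(K\) and \(\delta\).

\medskip\noindent\emph{Step 1. A sequence of meshes.}
Let \(e=1+\sum\abs{\partial_ig}^{p_i}\) and \(\abs z_\lambda=\max_i\lambda^{1/p_i}\abs{z_i}\). The box \(B(z,\lambda,n)=\{\abs{\cdot-z}_\lambda\le n\}\) has volume \((2n)^d\lambda^{-\kappa}\). For \(\lambda\ge1\) and \(0<n\le1\), the inequality \(\avg_{B(z,\lambda,n)}e\le\lambda\) reads
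\begin{equation}\label{eqLevel}
\lambda^{\kappa-1}\int_{B(z,\lambda,n)}e\le(2n)^d.
\end{equation}
As \(\kappa<1\), it holds exactly when \(\lambda\ge\Lambda(z,n)\), for some continuous function \(\Lambda\ge1\). In this case the anisotropic Morrey inequality \cite{BIN}, rescaled to the box, shows that
\begin{equation}\label{eqMorrey}
\abs{g-g(z)}\le Cn\qquad\text{on }B(z,\lambda,n).
\end{equation}
From \eqref{eqLevel} and an inclusion of boxes, we find \(C_0\ge1\) such that
\begin{equation}\label{eqCompare}
\lambda\ge\Lambda(z,n),\quad\abs{z'-z}_\lambda\le\frac n2,\quad\frac n2\le n'\le2n\quad\Longrightarrow\quad\Lambda(z',n')\le C_0\lambda.
\end{equation}
By Vitali's lemma for the norm \(\abs\cdot_\lambda\), the function \(\Lambda^*=\sup_n\Lambda(\cdot,n)\) satisfies \(\abs{\{\Lambda^*>\lambda\}}\le C/\lambda\).

Set \(n_0=1\) and \(\lambda_0=\Lambda(\cdot,1)\le C\). Given \(n_k\) and \(\lambda_k\), call a pair \((y,r)\) heavy if \(0<r\le n_k(y)\) and \(\Lambda(y,r)>K\lambda_k(y)\). Define
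\begin{align*}
n_{k+1}(z)&=\max\Bigl\{\delta,\sup_{(y,r)\text{ heavy}}\bigl(2r-M^{-1}\abs{z-y}_{\lambda_k(y)}\bigr)\Bigr\},\\
\lambda_{k+1}(z)&=\max\{\lambda_k(z),\Lambda(z,n_{k+1}(z))\}.
\end{align*}
Let \(O_{k+1}=\{n_{k+1}>\delta\}\) and \(B_k(z)=B(z,\lambda_k(z),n_k(z)/(4C_0^3))\).

\begin{Claim}
Let \(K\) be large in terms of \(M\). Then, on \(B_k(z)\), the functions \(n_k\) and \(\lambda_k\) differ from their values at \(z\) by factors at most \(2\) and \(C_0\) respectively, and \(n_{k+1}\) is \(C/M\)-Lipschitz for \(\abs\cdot_{\lambda_k(z)}\). Moreover,
\begin{gather}
n_{k+1}\le\max\{\delta,4K^{(\kappa-1)/d}n_k\},\qquad\lambda_k\le\lambda_{k+1}\le K\lambda_k,\label{eqDecay}\\
\avg_{B_k(z)}\mathbf 1_{O_{k+1}}(\lambda_{k+1}/\lambda_k)^\kappa\le C(M^dK^{\kappa-1})^{1-\kappa}.\label{eqPacking}
\end{gather}
\end{Claim}

\begin{proof}[Proof of the claim]
We show by induction on \(k\) that
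\begin{equation}\label{eqSlow}
\abs{z'-z}_{\lambda_k(z)}\le\frac{n_k(z)}{2C_0^2}\ \Longrightarrow\ \abs{n_k(z')-n_k(z)}\le\frac{n_k(z)}2,\quad\lambda_k(z')\le C_0\lambda_k(z).
\end{equation}
Exchanging \(z\) and \(z'\) then gives the two-sided comparison on \(B_k(z)\). For \(k=0\), \eqref{eqSlow} follows from \eqref{eqCompare}.

Assume \eqref{eqSlow} for some \(k\). By \eqref{eqLevel}, a heavy pair satisfies
\begin{equation}\label{eqHeavy}
(2r)^d\le(K\lambda_k(y))^{\kappa-1}\int_{B(y,K\lambda_k(y),r)}e\le K^{\kappa-1}(2n_k(y))^d.
\end{equation}
If it contributes a positive term to \(n_{k+1}(z)\), then \(z\in B_k(y)\) for large \(K\). This gives the first inequality in \eqref{eqDecay}, and in particular \(n_{k+1}\le n_k\). It also gives, for \(z'\) as in \eqref{eqSlow},
\[
\abs{n_{k+1}(z')-n_{k+1}(z)}\le C_0^2M^{-1}\abs{z'-z}_{\lambda_k(z)}.
\]
Together with \eqref{eqCompare}, this implies \eqref{eqSlow} for \(k+1\). The pair \((z,n_{k+1}(z))\) cannot be heavy, whence \(\lambda_{k+1}\le K\lambda_k\).

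Write \(\lambda=\lambda_k(z)\), \(n=n_k(z)\) and \(E=O_{k+1}\cap B_k(z)\). The set \(E\) is covered by boxes \(B(y,\lambda,CMr)\subset B(z,\lambda,n)\), where \((y,r)\) is heavy and \(\lambda_k(y)\approx\lambda\). Vitali's lemma, the first inequality in \eqref{eqHeavy} and \eqref{eqLevel} give \(\abs E\le CM^dK^{\kappa-1}\abs{B_k(z)}\).

If \(z'\in E\) and \(\lambda_{k+1}(z')>t>C_0\lambda\), then \(e\) has average greater than \(t\) on \(B(z',t,n_{k+1}(z'))\subset B(z,\lambda,n)\). By Vitali's lemma again, such points have measure at most \(C\lambda t^{-1}\abs{B_k(z)}\). Integrating the minimum of these two bounds against \(\mathrm d(t/\lambda)^\kappa\) proves \eqref{eqPacking}.
\end{proof}

For large \(K\), we get \(n_k\le4^{-k}\) for \(k\le k_*\), and \(n_{k_*}=\delta\). Moreover, \(e\le d+1\) outside the reflected copies of \([\frac13,\frac23]^d\), so the heavy pairs of generation \(0\) are located close to these copies. Therefore
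\begin{equation}\label{eqBoundary}
n_k=\delta\qquad\text{on }[0,1]^d\setminus[\tfrac14,\tfrac34]^d,\text{ for }k\ge1.
\end{equation}

\medskip\noindent\emph{Step 2. Nerves in general position.}
By the claim, the boxes \(B_k(z)\) vary slowly. For a small constant \(c\), there is thus a finite set \(\cA_k\) such that the boxes \(B_a=B(a,\lambda_k(a),cn_k(a))\), \(a\in\cA_k\), have bounded overlap and the boxes \(\frac12B_a\) cover the torus \cite[Section~1.4]{Hormander}. Let \(W_k\) be the \(d\)-skeleton of their nerve. It has bounded degree. We extend the values \(n_k(a)\) affinely to a function \(\bar n_k\) on \(W_k\), and write \(n_\sigma\) for its value at a vertex of a simplex \(\sigma\).

Let \(S_k\) be the map from \(W_k\) to the torus which is affine on simplices and sends the vertices \(a\) to independent uniform points of \(B_a\). By \eqref{eqPacking}, Markov's inequality and the local lemma, these points can be chosen so that each simplex \(\sigma\) of positive dimension, with a vertex \(a\), has the following properties. The map \(S_k|_\sigma\) takes its values in \(B_k(a)\), is \(C\)-bi-Lipschitz for the norm \(\abs\cdot_{\lambda_k(a)}/n_\sigma\), and satisfies
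\begin{equation}\label{eqArea}
\int_\sigma\bigl(\mathbf 1_{O_{k+1}}(\lambda_{k+1}/\lambda_k)^\kappa\bigr)\circ S_k\le C(M^dK^{\kappa-1})^{1-\kappa}.
\end{equation}

Next we construct a partition of unity \(\psi_{k+1}\), subordinate to \((B_b)_{b\in\cA_{k+1}}\), with \(\abs{\partial_i\psi_{k+1}}\le C\lambda_{k+1}^{1/p_i}/n_{k+1}\). We require that it has at most \(d+1\) nonzero components at every point, and at most \(j+1\) at every point of \(S_k(W_k^{(j)})\).

Take Lipschitz cutoffs \(\phi_b\) which equal \(1\) on \(\frac12B_b\) and vanish outside \(B_b\), and independent uniform weights \(\omega_b\in[1,2]\). Let \(\psi_{k+1}\) be obtained by normalizing the functions
\[
\bigl(\omega_b\phi_b-\max_{b'}\omega_{b'}\phi_{b'}+\eta\bigr)_+.
\]
The intersection of \(B_b\) with a \(j\)-plane is covered by \(C\eta^{-j}\) sets on which the cutoffs oscillate by at most \(\eta\). On each of these sets, the probability that \(j+2\) components are nonzero at some point is at most \(C\eta^{j+1}\). Each \(B_b\) meets a bounded number of simplices \(S_k(\sigma)\). If \(\eta\) is a small constant, the local lemma gives the required weights.

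Thus \(\psi_{k+1}\) maps the torus into \(W_{k+1}\), and \(h=\psi_{k+1}\circ S_k\) maps \(W_k^{(j)}\) into \(W_{k+1}^{(j)}\) for every \(j\).

\medskip\noindent\emph{Step 3. Slowing down the transition maps.}
A vertex \(a\in\cA_k\) is called small if \(n_k(a)\le2\delta\), and large otherwise. We mark the simplices which have a large vertex. Given a \(j\)-simplex \(\sigma\) of \(W_k\), with \(j\ge1\), we identify it with a cube and apply Lemma~\ref{lemLayout} to \(h\colon\sigma\to W_{k+1}^{(j)}\), with
\[
r=cM\,\frac{n_{k+1}\circ S_k}{n_\sigma},\qquad\bar r=cM\,\frac{\bar n_{k+1}}{n_\sigma}.
\]

Let us check the assumptions. If \(h(y)\) is interior to a marked \(j\)-simplex, then \(S_k(y)\in O_{k+1}\). If this never happens, the constant homotopy already satisfies the conclusion. Otherwise, \eqref{eqDecay} shows that \(\delta\le CK^{(\kappa-1)/d}n_\sigma\), and then that \(r\le1\) for large \(K\). By the claim, \(r\) is \(1\)-Lipschitz when \(c\) is small. Assumptions \((i)\) and \((ii)\) hold with \(L=C_K\), by \eqref{eqDecay} and because \(S_k|_\sigma\) is bi-Lipschitz. Finally, the diagonal matrix with entries \((\lambda_{k+1}/\lambda_k)^{1/p_i}\ge1\) has all its minors bounded by its determinant. Hence
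\[
r^j\abs{\det Dh}\le CM^d(\lambda_{k+1}/\lambda_k)^\kappa\circ S_k,
\]
and \((iii)\) follows from \eqref{eqArea} for large \(K\).

We assemble the resulting homotopies by the collar construction, in order of increasing dimension. This gives a homotopy \(\beta_\tau\colon W_k\to W_{k+1}\) which starts at \(h\), is stationary at the vertices, maps \(j\)-skeleton into \(j\)-skeleton, and satisfies
\begin{equation}\label{eqBeta}
\bar n_{k+1}(\beta_\tau)\abs{D_{y,\tau}\beta_\tau}\le C_K\bar n_k.
\end{equation}
The collar of a \(j\)-simplex is mapped into the \((j-1)\)-skeleton. Hence, almost everywhere on the part of a \(j\)-simplex that \(\beta_1\) sends to the interior of a marked \(j\)-simplex,
\begin{equation}\label{eqGain}
\bar n_{k+1}(\beta_1)\abs{D\beta_1}\le CM^{-1}\bar n_k.
\end{equation}

\medskip\noindent\emph{Step 4. Lipschitz maps on the nerves.}
Let \(g_k\) be the affine interpolation on \(W_k\) of the values \(g(a)\). By \eqref{eqMorrey}, \(\abs{Dg_k}\le C\bar n_k\). Let \(\chi_k\) be the sum of the barycentric coordinates of the small vertices. We set \(F_{k_*}=\Pi\circ g_{k_*}\) and, by downward induction,
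\[
\widetilde F_k=F_{k+1}\circ\beta_1,\qquad F_k=\Pi\bigl(\chi_kg_k+(1-\chi_k)\widetilde F_k\bigr).
\]
We prove that there are constants \(\Gamma_j\), independent of \(k\) and \(\delta\), such that
\begin{equation}\label{eqInduction}
\abs{F_k(a)-g(a)}\le Cn_k(a)\ \text{ for }a\in\cA_k,\qquad\abs{DF_k}\le\Gamma_j\bar n_k\ \text{ on }W_k^{(j)}.
\end{equation}
The projection only acts on simplices with a small vertex. There \(\bar n_k\le C\delta\), and the estimates below show that its argument is within \(C_K\delta\) of a point of \(N\). For small \(\delta\), the map \(F_k\) thus takes its values in \(N\), and \(\abs{D\Pi}\le2\) wherever it is used.

At a vertex \(a\), we have \(\widetilde F_k(a)=F_{k+1}(b)\) with \(b=h(a)\), and \(\abs{g(b)-g(a)}\le Cn_k(a)\). If \(b\) is small, then \(F_{k+1}(b)=g(b)\). If \(b\) is large, then \(n_{k+1}(b)\le n_k(a)/2\) by \eqref{eqDecay}. Summing a geometric series, we get the first estimate in \eqref{eqInduction}, both for \(\widetilde F_k\) and for \(F_k\).

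On an unmarked simplex, \(F_{k+1}=\Pi\circ g_{k+1}\), so that \(\abs{DF_{k+1}}\le C\bar n_{k+1}\). On a \(j\)-simplex of \(W_k\), we use \eqref{eqGain} where it applies and \eqref{eqBeta} elsewhere, and obtain
\[
\abs{D\widetilde F_k}+\abs{DF_k}\le\bigl(CM^{-1}\Gamma_j+C_K(1+\Gamma_{j-1})\bigr)\bar n_k.
\]
We now fix \(M\ge2C\), and then \(K\). The induction closes with \(\Gamma_0=0\) and \(\Gamma_j=2C_K(1+\Gamma_{j-1})\).

\medskip\noindent\emph{Step 5. The homotopy.}
The constants may now depend on \(K\). For \(1\le k\le k_*\), the map \(v_k=F_k\circ\psi_k\) satisfies
\[
\abs{\partial_iv_k}\le C\lambda_k^{1/p_i},\qquad\abs{v_k-g}\le Cn_k.
\]
In particular \(v_1\) is \(C\)-Lipschitz, since \(\lambda_1\le K\lambda_0\).

We join \(v_k\) to \(v_{k+1}\) in three stages. First, we replace \(\chi_k\) by \((1-\tau)\chi_k\) in the definition of \(F_k\). Next, we follow \(F_{k+1}\circ\beta_{1-\tau}\circ\psi_k\), which ends at \(v_{k+1}\circ S_k\circ\psi_k\). Finally, we move \(S_k(\psi_k(z))\) to \(z\) along a segment; this segment lies in \(B_k(z)\), where \(\lambda_{k+1}\le C\lambda_k(z)\). At each stage, the derivative in the direction \(i\) is at most \(C\lambda_k^{1/p_i}\le C(\Lambda^*)^{1/p_i}\), and the speed is at most \(Cn_k\le C4^{-k}\). We join \(v_{k_*}\) to \(g\) by projecting the segment between them, with speed at most \(C\delta\).

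Concatenate these homotopies in reverse order, giving the \(k\)th one a duration proportional to \(4^{-k}\). We obtain a homotopy \(\widetilde H\) from \(g\) to \(v_1\) which satisfies the three estimates of the lemma, with \(f=c(\Lambda^*+e)\). It is Lipschitz because \(e\) is bounded. By \eqref{eqBoundary}, it stays within \(C\delta\) of \(g\) on \([0,1]^d\setminus[\frac14,\frac34]^d\), where \(\abs{Dg}\le1\). We conclude by taking
\[
H_\tau=\Pi\bigl(\chi\widetilde H_\tau+(1-\chi)g\bigr),
\]
where \(\chi\) is a cutoff which equals \(1\) on \([\frac14,\frac34]^d\) and vanishes on the boundary of \([0,1]^d\).
\end{proof}

\end{document}
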